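\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\N}{\mathbf N}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Om}{\Omega}
\newcommand{\C}{\mathcal C}
\newcommand{\mA}{\mathcal A}
\newcommand{\mN}{\mathcal N}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mS}{\mathcal S}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\im}{Im}

\title{A direct proof of $\Gamma$-compactness under moving anisotropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
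We give a short and self-contained proof of the $\Gamma$-compactness theorem of Maione, Paronetto and Verzellesi for convex integral functionals driven by a converging sequence of anisotropies. The limit Lagrangian is obtained as the weak limit of the energy densities of correctors for constant vector fields. Neither the localization method nor any integral representation theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns sequences of convex functionals
\begin{equation}\label{introFh}
\int_A f_h(x,X^hu(x))\dx,\qquad u\in W^{1,p}_{X^h}(A),
\end{equation}
where $A$ is an open subset of a bounded open set $\Om\subseteq\R^n$, $1<p<\infty$, and the families of Lipschitz vector fields $X^h=(X^h_1,\ldots,X^h_m)$ converge uniformly to a family $X$. A.~Maione, F.~Paronetto and S.~Verzellesi proved in \cite[Theorem 6.6]{MPV} that, for two natural classes of such \emph{moving anisotropies}, a subsequence of \eqref{introFh} $\Gamma$-converges on all Lipschitz sets $A$ to a functional of the same kind,
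\begin{equation*}
\int_A f(x,Xu(x))\dx,\qquad u\in W^{1,p}_{X}(A).
\end{equation*}
This is the main $\Gamma$-compactness result of \cite{MPV}. It covers, for instance, the approximation of a sub-Riemannian structure by Riemannian ones. Our aim is to prove it, in full, by elementary means.

\medskip
In the Euclidean case, compactness theorems of this type go back to the 1970s (cf. e.g. \cite{CS}), and their standard proof is the \emph{localization method} presented in \cite{DM}. One extracts a limit which is an abstract functional of functions and sets, shows by the fundamental estimate and the De Giorgi--Letta criterion that it is a measure, and applies an integral representation theorem, such as those of G.~Buttazzo and G.~Dal Maso \cite{BDM}. For a fixed anisotropy, this program was carried out by A.~Maione, A.~Pinamonti and F.~Serra Cassano \cite{MPSC} and by F.~Essebei and S.~Verzellesi \cite{EV} when the vector fields are linearly independent almost everywhere, and by S.~Verzellesi \cite{V} in general. The representation step is indirect, because functions with piecewise constant $X$-gradient need not be dense in $W^{1,p}_X$. One first finds a Euclidean Lagrangian, then converts it into an anisotropic one, and finally extends the formula beyond smooth functions. We refer to \cite{Vs} for a survey.

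\medskip
The proof in \cite{MPV} follows the same route. It combines the $\overline\Gamma$-compactness theory of \cite[Chapters 16--19]{DM} with the representation theorem of \cite{V}. Since the growth conditions vary with $h$, it also needs a separate $\Gamma$-convergence theorem for the norms $\|X^hu\|_{L^p}$, in order to pass from $\overline\Gamma$-convergence to $\Gamma$-convergence.

\medskip
Our argument rests on two observations. The first is that it pays to compute the least asymptotic value of
\begin{equation}\label{introG}
\int_A f_h(x,\Phi+X^hv_h)\dx,\qquad v_h\to0\text{ in }L^p(A),
\end{equation}
for an \emph{arbitrary} field $\Phi\in L^p(A;\R^m)$, and not only for $\Phi=Xu$. This value is continuous in $\Phi$, and piecewise constant fields are dense in $L^p$ whatever the anisotropy is. So only constant fields $\Phi=\eta$ matter.

The second observation concerns a sequence $(w_h)_h$ which is optimal in \eqref{introG} for $\Phi=\eta$ and $A=\Om$, which we call a \emph{corrector}. Comparing $w_h$ with $\varphi v_h+(1-\varphi)w_h$ shows, by convexity, that $w_h$ is also optimal for the energy weighted by any cut-off function $\varphi$ (cf. \eqref{comparison}). The limit Lagrangian at $\eta$ is then simply the weak limit of the energy densities of $w_h$. Its upper bound, its convexity and the liminf inequality are three instances of this one comparison, and recovery sequences are obtained by cutting off correctors. Apart from textbook real analysis, no result is quoted in the proof.

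\medskip
Several ingredients have well-known ancestors. Building a limit problem from special sequences attached to constant vectors is the idea of the oscillating test functions of F.~Murat and L.~Tartar (cf. \cite{T}). Joining sequences by a cut-off function, and absorbing the error by a convexity parameter close to $1$, is a classical device for convex functionals (cf. e.g. \cite{CS,M}). $\Gamma$-limits on fields which are not gradients appear in \cite{ADZ} and, for quadratic forms, in \cite[Theorem 6.15]{MPV}, in both cases on the basis of the localization method. The two preliminary lemmas on Sobolev spaces are known, and we reprove them for completeness. The contribution of this note is the proof of Theorem~\ref{core} and the reduction to it. We do not discuss the Rellich--Kondrachov theorem of \cite{MPV}, which plays no role in $\Gamma$-compactness.

\medskip
The exposition is arranged as follows. Section~\ref{sec2} introduces the anisotropies and proves the two lemmas just mentioned. In Section~\ref{sec3} we construct the correctors and compute the asymptotic value of \eqref{introG} (Theorem~\ref{core}). In Section~\ref{sec4} we state and deduce the $\Gamma$-compactness theorem (Theorem~\ref{main}).

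\section{Static and moving anisotropies}\label{sec2}

\subsection*{Main notations}
We fix $1<p<\infty$, its conjugate exponent $p'$, and a bounded open set $\Om\subseteq\R^n$. The family of open subsets of $\Om$ is $\mA$. We write $\|\cdot\|_A$ for the $L^p$-norm on $A$ of scalar or vector-valued functions. A \emph{cut-off function in $A$} is a function $\varphi\in C^\infty_c(A)$ with $0\leq\varphi\leq1$. Subsequences are not relabeled.

\subsection{Sobolev spaces}
An \emph{anisotropy} is a family $X=(X_1,\ldots,X_m)$ of vector fields $X_j=c_j\cdot D$, with $c_j:\Om\to\R^n$ Lipschitz continuous. We denote by $\C(x)$ the $m\times n$ matrix with rows $c_j(x)$, and by $P(x)$ the orthogonal projection of $\R^m$ onto $\im\C(x)$. The map $P$ is measurable, being the pointwise limit of $\C\C^T(\C\C^T+\varepsilon I)^{-1}$ as $\varepsilon\to0^+$.

For $A\in\mA$, the space $W^{1,p}_X(A)$ consists of those $u\in L^p(A)$ for which there is $Xu\in L^p(A;\R^m)$ with
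\begin{equation}\label{weak}
\int_A Xu\cdot\psi\dx=-\int_Au\divv(\C^T\psi)\dx\qquad\text{for all }\psi\in C^\infty_c(A;\R^m).
\end{equation}
For $\varphi\in C^\infty_c(\R^n)$ we have $X\varphi=\C D\varphi$, and testing \eqref{weak} with $\varphi\psi$ gives the Leibniz rule
\[
X(\varphi u)=\varphi\,Xu+u\,\C D\varphi .
\]
If $\varphi\in C^\infty_c(A)$, the same computation shows that $\varphi u$, extended by zero, belongs to $W^{1,p}_X(\Om)$.

The next lemma is K.O.~Friedrichs' mollification argument \cite{F}, with a kernel shifted towards the interior. See \cite{FSSC,GN} for the anisotropic Meyers--Serrin theorem, and e.g. \cite{J} for density up to the boundary.

\begin{lemma}\label{density}
Let $A\in\mA$ have Lipschitz boundary and let $u\in W^{1,p}_X(A)$. There are $u_k\in C^\infty_c(\R^n)$ such that $\|u_k-u\|_A+\|Xu_k-Xu\|_A\to0$. In particular,
\begin{equation}\label{range}
P\,Xu=Xu\qquad\text{a.e. in }A.
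\end{equation}
\end{lemma}

\begin{proof}
Since $\partial A$ is Lipschitz, every point of $\overline A$ has an open neighborhood $U$ with the following property: for some open ball $B\subseteq\R^n$ and all small $\varepsilon>0$, one has $(A\cap U)+\varepsilon B\subseteq A$. By a partition of unity, we may assume that $u$ and $Xu$ vanish outside a compact subset of one such $U$. Extend them by zero outside $A$, fix $\rho\in C^\infty_c(B)$ with $\int\rho\dy=1$, and set
\[
S_\varepsilon w(x)=\int_B w(x+\varepsilon y)\rho(y)\dy .
\]
For small $\varepsilon$, the functions $S_\varepsilon u$ and $S_\varepsilon X_ju$ belong to $C^\infty_c(U)$, and they converge in $L^p(\R^n)$ to $u$ and $X_ju$. For $x\in A\cap U$, the function $\rho((\cdot-x)/\varepsilon)$ belongs to $C^\infty_c(A)$. Using it in \eqref{weak}, we get
\[
X_jS_\varepsilon u(x)-S_\varepsilon X_ju(x)=\int_Bu(x+\varepsilon y)\,k_\varepsilon(x,y)\dy,\qquad
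k_\varepsilon(x,y)=\divv_y\Big(\rho(y)\,\frac{c_j(x+\varepsilon y)-c_j(x)}{\varepsilon}\Big).
\]
As $c_j$ is Lipschitz, $|k_\varepsilon|\leq c$ with $c$ independent of $\varepsilon$. Moreover $\int_Bk_\varepsilon(x,y)\dy=0$, so we may replace $u(x+\varepsilon y)$ by $u(x+\varepsilon y)-u(x)$ in the integral. Minkowski's inequality yields
\[
\|X_jS_\varepsilon u-S_\varepsilon X_ju\|_A\leq c\int_B\|u(\cdot+\varepsilon y)-u\|_{\R^n}\dy\longrightarrow0 .
\]
This proves the approximation. Identity \eqref{range} holds for each $u_k$, hence for $u$.
\end{proof}

\subsection{Moving anisotropies}
Let $X^h$, $h\in\N$, and $X$ be anisotropies, with matrices $\C^h,\C$ and projections $P^h,P$. The following classes were introduced in \cite{MPV}.

\begin{definition}
Assume that
\begin{equation}\label{A}\tag{A}
\C^h\to\C\quad\text{uniformly on }\Om .
\end{equation}
We write $(X^h)_h\in\mS_1$ if there are constants $K_h\to1$ such that $|\C(x)\xi|\leq K_h|\C^h(x)\xi|$ for all $x\in\Om$ and $\xi\in\R^n$. We write $(X^h)_h\in\mS_2$ if the Lipschitz constants of the maps $\C^h$ are bounded.
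\end{definition}

We need only two facts about these classes (cf. \cite[Theorem 4.2, Propositions 3.7 and 3.8]{MPV}).

\begin{lemma}\label{moving}
Let $(X^h)_h\in\mS_1\cup\mS_2$ and let $A\in\mA$ have Lipschitz boundary.
\begin{itemize}
\item[(i)] For every $u\in W^{1,p}_X(A)$ there are $z_h\in C^\infty_c(\R^n)$ with $\|z_h-u\|_A+\|X^hz_h-Xu\|_A\to0$.
\item[(ii)] If $u_h\in W^{1,p}_{X^h}(A)$, $u_h\to u$ in $L^p(A)$ and $\ell=\liminf_h\|X^hu_h\|_A$ is finite, then $u\in W^{1,p}_X(A)$ and $\|Xu\|_A\leq\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) With $u_k$ as in Lemma~\ref{density}, take $z_h=u_{k(h)}$, where $k(h)\to\infty$ so slowly that $\|\C^h-\C\|_\infty\|Du_{k(h)}\|_A\to0$.

(ii) By Lemma~\ref{density}, applied to each $X^h$, we may assume that $u_h\in C^\infty_c(\R^n)$. Set $M_h=\C$ in the case $\mS_1$, and $M_h=\C^h$, $K_h=1$ in the case $\mS_2$. In both cases the maps $M_h$ are equi-Lipschitz, they converge uniformly to $\C$, and $|M_hDu_h|\leq K_h|X^hu_h|$. Let $\psi\in C^\infty_c(A;\R^m)$. The functions $\divv(M_h^T\psi)$ are bounded in $L^\infty(A)$ and converge to $\divv(\C^T\psi)$ as distributions, hence weakly in $L^{p'}(A)$. Therefore
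\[
\Big|\int_Au\divv(\C^T\psi)\dx\Big|=\lim_{h\to\infty}\Big|\int_Au_h\divv(M_h^T\psi)\dx\Big|=\lim_{h\to\infty}\Big|\int_AM_hDu_h\cdot\psi\dx\Big|\leq\ell\,\|\psi\|_{L^{p'}(A)},
\]
and the claim follows by duality.
\end{proof}

\section{Correctors and the limit Lagrangian}\label{sec3}

In this section we only assume that $\sup_h\|\C^h\|_\infty<\infty$. Fix a non-negative $a\in L^1(\Om)$ and $d_2>0$. Let $\mJ$ be the class of Carath\'eodory functions $g:\Om\times\R^m\to\R$ such that, for a.e. $x\in\Om$, the function $g(x,\cdot)$ is convex and
\[
0\leq g(x,\eta)\leq a(x)+d_2|\eta|^p\qquad\text{for all }\eta\in\R^m.
\]
Fix a sequence $(g_h)_h\subseteq\mJ$. For $A\in\mA$, let $\mN(A)$ be the vector space of the sequences $v=(v_h)_h$ with $v_h\in W^{1,p}_{X^h}(A)$ and $\|v_h\|_A\to0$. For $\Phi\in L^p(A;\R^m)$, set $E_h(\Phi,A)=\int_Ag_h(x,\Phi)\dx$ and
\begin{equation}\label{defG}
G'(\Phi,A)=\inf_{v\in\mN(A)}\liminf_{h\to\infty}E_h(\Phi+X^hv_h,A),\qquad
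G''(\Phi,A)=\inf_{v\in\mN(A)}\limsup_{h\to\infty}E_h(\Phi+X^hv_h,A).
\end{equation}
Both quantities are finite, as the choice $v=0$ shows, and $G'\leq G''$.

\subsection{Stability}
Let $g\in\mJ$, $0<s<1$ and $\eta,\zeta,\theta\in\R^m$. The vector $\eta+(1-s)\theta$ is the convex combination of $\zeta+\theta$ and $\zeta+(\eta-\zeta)/s$ with weights $1-s$ and $s$. Hence
\begin{equation}\label{convex}
g(x,\eta+(1-s)\theta)\leq g(x,\zeta+\theta)+s\Big(a(x)+d_2\Big|\zeta+\frac{\eta-\zeta}{s}\Big|^p\Big).
\end{equation}

\begin{lemma}\label{stability}
Let $A\in\mA$.
\begin{itemize}
\item[(i)] If $\Phi_h\to\Phi$ in $L^p(A;\R^m)$, the infima in \eqref{defG} do not change when $\Phi+X^hv_h$ is replaced by $\Phi_h+X^hv_h$.
\item[(ii)] $G'(\cdot,A)$ and $G''(\cdot,A)$ are continuous on $L^p(A;\R^m)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Phi_h\to\Phi$ and $\Psi_h\to\Psi$ in $L^p(A;\R^m)$, with $\|\Phi-\Psi\|_A<s<1$. Let $v\in\mN(A)$. Integrating \eqref{convex}, we find for large $h$
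\[
E_h\big(\Phi_h+X^h((1-s)v_h),A\big)\leq E_h(\Psi_h+X^hv_h,A)+s\big(\|a\|_{L^1(\Om)}+d_2(1+\|\Psi\|_A)^p\big).
\]
Since $(1-s)v\in\mN(A)$, each infimum in \eqref{defG}, computed with $(\Phi_h)_h$, exceeds the one computed with $(\Psi_h)_h$ by at most the last term. The two sequences can be interchanged. Taking $\Psi_h=\Phi$ and $s\to0$ gives (i). Taking two constant sequences gives (ii).
\end{proof}

\subsection{Construction of the Lagrangian}

\begin{theorem}\label{core}
There are a subsequence and $g\in\mJ$ such that, along this subsequence,
\begin{equation}\label{rep}
G'(\Phi,A)=G''(\Phi,A)=\int_Ag(x,\Phi)\dx\qquad\text{for all }A\in\mA\text{ and }\Phi\in L^p(A;\R^m).
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1.} We choose the subsequence and the correctors. For $\eta\in\Q^m$ and $h,k\in\N$, set
\[
\alpha_{h,k}(\eta)=\inf\big\{E_h(\eta+X^hw,\Om)\,:\,w\in W^{1,p}_{X^h}(\Om),\ \|w\|_\Om\leq1/k\big\}.
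\]
These numbers lie between $0$ and $\int_\Om(a+d_2|\eta|^p)\dx$, and they are non-decreasing in $k$. By a diagonal extraction, the finite limit
\[
\alpha(\eta)=\lim_{k\to\infty}\lim_{h\to\infty}\alpha_{h,k}(\eta)
\]
exists for every $\eta\in\Q^m$. Given $\eta$, let $k(h)\to\infty$ so slowly that $\alpha_{h,k(h)}(\eta)\to\alpha(\eta)$, and let $w^\eta_h$ attain $\alpha_{h,k(h)}(\eta)$ up to $1/h$. Then $w^\eta\in\mN(\Om)$, and the densities $e^\eta_h=g_h(\cdot,\eta+X^hw^\eta_h)\geq0$ are bounded in $L^1(\Om)$. After a second diagonal extraction, there are Radon measures $\mu_\eta\geq0$ on $\Om$ such that
\begin{equation}\label{densities}
\int_\Om e^\eta_h\dx\to\alpha(\eta)\qquad\text{and}\qquad\int_\Om\varphi\,e^\eta_h\dx\to\int_\Om\varphi\,{\rm d}\mu_\eta
\end{equation}
for all $\eta\in\Q^m$ and $\varphi\in C_c(\Om)$. This subsequence is fixed from now on, and $\mN$, $G'$, $G''$ refer to it. For each $k$, the terms of any sequence in $\mN(\Om)$ are eventually admissible for $\alpha_{h,k}(\eta)$. Thus $\alpha(\eta)\leq G'(\eta,\Om)$.

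\smallskip\noindent
\textbf{Step 2.} We show that correctors are locally optimal: if $\eta\in\Q^m$, $A\in\mA$, $v\in\mN(A)$ and $\varphi$ is a cut-off function in $A$, then
\begin{equation}\label{comparison}
\int_A\varphi\,{\rm d}\mu_\eta\leq\liminf_{h\to\infty}\int_A\varphi\,g_h(x,\eta+X^hv_h)\dx .
\end{equation}
Set $\tilde v_h=\varphi v_h+(1-\varphi)w^\eta_h$ and $r_h=(v_h-w^\eta_h)\,\C^hD\varphi$. Then $\tilde v\in\mN(\Om)$, $\|r_h\|_\Om\to0$, and
\[
\eta-r_h+X^h\tilde v_h=\varphi\,(\eta+X^hv_h)+(1-\varphi)(\eta+X^hw^\eta_h).
\]
By Step 1, Lemma~\ref{stability}(i), convexity and \eqref{densities},
\begin{align*}
\alpha(\eta)\leq G'(\eta,\Om)&\leq\liminf_{h\to\infty}E_h(\eta-r_h+X^h\tilde v_h,\Om)\\
&\leq\liminf_{h\to\infty}\Big(\int_A\varphi\,g_h(x,\eta+X^hv_h)\dx+\int_\Om(1-\varphi)\,e^\eta_h\dx\Big)\\
&=\liminf_{h\to\infty}\int_A\varphi\,g_h(x,\eta+X^hv_h)\dx+\alpha(\eta)-\int_A\varphi\,{\rm d}\mu_\eta ,
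\end{align*}
which is \eqref{comparison}.

\smallskip\noindent
\textbf{Step 3.} We define $g$. Taking $A=\Om$ and $v=0$ in \eqref{comparison} gives $\mu_\eta\leq(a+d_2|\eta|^p)\dx$. By the Radon--Nikodym theorem,
\[
\mu_\eta=g(\cdot,\eta)\dx,\qquad\text{with}\qquad0\leq g(\cdot,\eta)\leq a+d_2|\eta|^p\quad\text{a.e. in }\Om.
\]
Next, let $\eta,\zeta\in\Q^m$ and $t\in\Q\cap(0,1)$. Apply \eqref{comparison} to the vector $t\eta+(1-t)\zeta$ and the sequence $v=tw^\eta+(1-t)w^\zeta$. By the convexity of $g_h$ and \eqref{densities}, we obtain $\mu_{t\eta+(1-t)\zeta}\leq t\mu_\eta+(1-t)\mu_\zeta$.

Therefore, for $x$ outside a single null set, $g(x,\cdot)$ satisfies on $\Q^m$ the bounds defining $\mJ$ and the convexity inequality with rational weights. This suffices for \eqref{convex} with $\theta=0$ and rational $\eta,\zeta,s$. Letting $s$ decrease to $|\eta-\zeta|$, we get
\[
g(x,\eta)-g(x,\zeta)\leq|\eta-\zeta|\,\big(a(x)+d_2(1+|\zeta|)^p\big)\qquad\text{for }\eta,\zeta\in\Q^m,\ |\eta-\zeta|<1 .
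\]
So $g(x,\cdot)$ extends continuously to $\R^m$. The extension, set equal to $0$ on the null set, belongs to $\mJ$.

\smallskip\noindent
\textbf{Step 4.} We prove \eqref{rep}. Its three members are continuous in $\Phi$, by Lemma~\ref{stability}(ii) and dominated convergence. By density we may thus assume that $\Phi=\eta_i\in\Q^m$ on $A_i$, where $A_1,\ldots,A_N$ are disjoint open subsets of $A$ which cover it up to a null set (e.g. its intersections with the open cubes of a grid). Let $\varphi_i$ be a cut-off function in $A_i$. Every $v\in\mN(A)$ restricts to an element of $\mN(A_i)$, and $g_h\geq0$. Summing \eqref{comparison} over $i$ therefore gives
\[
G'(\Phi,A)\geq\sum_{i=1}^N\int_{A_i}\varphi_i\,g(x,\eta_i)\dx .
\]
For the opposite bound, set $v_h=\sum_i\varphi_iw^{\eta_i}_h$ and $r_h=\sum_iw^{\eta_i}_h\,\C^hD\varphi_i$. Then $v\in\mN(A)$, $\|r_h\|_A\to0$, and
\[
\Phi-r_h+X^hv_h=\varphi_i\,(\eta_i+X^hw^{\eta_i}_h)+(1-\varphi_i)\,\eta_i\qquad\text{on }A_i .
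\]
By Lemma~\ref{stability}(i), convexity and \eqref{densities},
\[
G''(\Phi,A)\leq\sum_{i=1}^N\int_{A_i}\Big(\varphi_i\,g(x,\eta_i)+(1-\varphi_i)(a+d_2|\eta_i|^p)\Big)\dx .
\]
Letting $\varphi_i\to1$ pointwise in $A_i$, we conclude that $G''(\Phi,A)\leq\int_Ag(x,\Phi)\dx\leq G'(\Phi,A)$.
\end{proof}

\section{\texorpdfstring{$\Gamma$}{Gamma}-compactness for moving anisotropies}\label{sec4}

Given $F_h:L^p(\Om)\times\mA\to[0,\infty]$, the $\Gamma$-lower and $\Gamma$-upper limits are
\[
F'(u,A)=\inf\liminf_{h\to\infty}F_h(u_h,A),\qquad F''(u,A)=\inf\limsup_{h\to\infty}F_h(u_h,A),
\]
where the infima run over all sequences $u_h\to u$ in $L^p(\Om)$. The sequence $F_h(\cdot,A)$ \emph{$\Gamma(L^p)$-converges} to $F(\cdot,A)$ when $F'(\cdot,A)=F''(\cdot,A)=F(\cdot,A)$. The admissible Lagrangians are those of \cite{MPV}.

\begin{definition}
Let $a\in L^1(\Om)$ be non-negative and let $0<d_1\leq d_2$. A function $f_h:\Om\times\R^m\to\R$ belongs to $\mathcal I^h_p(a,d_1,d_2)$ if
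\begin{itemize}
\item[$(I_1)$] $f_h$ is a Carath\'eodory function;
\item[$(I_2)$] $\xi\mapsto f_h(x,\C^h(x)\xi)$ is convex on $\R^n$ for a.e. $x\in\Om$;
\item[$(I_3)$] $d_1|\C^h(x)\xi|^p\leq f_h(x,\C^h(x)\xi)\leq a(x)+d_2|\C^h(x)\xi|^p$ for a.e. $x\in\Om$ and all $\xi\in\R^n$.
\end{itemize}
The class $\mathcal I^\infty_p(a,d_1,d_2)$ is defined in the same way, with $\C$ in place of $\C^h$.
\end{definition}

\begin{theorem}[{\cite[Theorem 6.6]{MPV}}]\label{main}
Let $\Om\subseteq\R^n$ be open and bounded, $1<p<\infty$ and $(X^h)_h\in\mS_1\cup\mS_2$. Let $f_h\in\mathcal I^h_p(a,d_1,d_2)$ for every $h$, and define $F_h:L^p(\Om)\times\mA\to[0,\infty]$ by
\[
F_h(u,A)=\begin{cases}\int_Af_h(x,X^hu)\dx&\text{if }u\in W^{1,p}_{X^h}(A),\\ \infty&\text{otherwise.}\end{cases}
\]
There are a subsequence and $f\in\mathcal I^\infty_p(a,d_1,d_2)$ such that, for every $A\in\mA$ with Lipschitz boundary, $F_h(\cdot,A)$ $\Gamma(L^p)$-converges to
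\[
F(u,A)=\begin{cases}\int_Af(x,Xu)\dx&\text{if }u\in W^{1,p}_{X}(A),\\ \infty&\text{otherwise.}\end{cases}
\]
Moreover, $f$ can be chosen so that
\begin{equation}\label{normal}
f(x,\eta)=f(x,P(x)\eta)\qquad\text{for a.e. }x\in\Om\text{ and all }\eta\in\R^m,
\end{equation}
and with this normalization it is unique up to a null set of points $x$.
\end{theorem}

\begin{remark}
In \cite{MPV}, as in \cite{V}, condition \eqref{normal} is written as $f(x,\eta)=f(x,\C(x)\xi_\eta)$, where $\eta-\C(x)\xi_\eta$ is orthogonal to $\im\C(x)$. The two forms agree, since $\C(x)\xi_\eta=P(x)\eta$. The Lipschitz regularity of $\partial\Om$ assumed there is needed only to admit the choice $A=\Om$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{Step 1.} Set $g_h(x,\eta)=f_h(x,P^h(x)\eta)$. By $(I_1)$--$(I_3)$ and the measurability of $P^h$, we have $g_h\in\mJ$. By \eqref{A}, the matrices $\C^h$ are uniformly bounded. Take the subsequence and the function $g$ given by Theorem~\ref{core}, and set
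\[
f(x,\eta)=g(x,P(x)\eta).
\]
Then $f$ satisfies $(I_1)$, $(I_2)$, the upper bound in $(I_3)$, and \eqref{normal}.

\smallskip\noindent
\textbf{Step 2.} We prove the $\Gamma$-convergence. Fix $A\in\mA$ with Lipschitz boundary and $u\in L^p(\Om)$. By \eqref{range}, applied to $X^h$, and by $(I_3)$,
\[
F_h(w,A)=E_h(X^hw,A)\geq d_1\|X^hw\|_A^p\qquad\text{for }w\in W^{1,p}_{X^h}(A).
\]
Lemma~\ref{moving}(ii), applied along subsequences of finite energy, then shows that $F'(u,A)=\infty$ if $u\notin W^{1,p}_X(A)$, and that
\begin{equation}\label{lower}
F'(u,A)\geq d_1\|Xu\|_A^p\qquad\text{if }u\in W^{1,p}_X(A).
\end{equation}
In the first case $F'(u,A)=F''(u,A)=F(u,A)=\infty$.

In the second case, take $z_h$ as in Lemma~\ref{moving}(i). To compute $F'(u,A)$ and $F''(u,A)$, it is enough to consider sequences with $u_h\in W^{1,p}_{X^h}(A)$ for all $h$, since any other term can be replaced on $A$ by $z_h$. The restrictions of these sequences to $A$ are exactly those of the form $u_h=z_h+v_h$ with $v\in\mN(A)$; outside $A$ one may take $u_h=u$. For them,
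\[
F_h(u_h,A)=E_h(X^hz_h+X^hv_h,A).
\]
As $X^hz_h\to Xu$ in $L^p(A;\R^m)$, Lemma~\ref{stability}(i) gives $F'(u,A)=G'(Xu,A)$ and $F''(u,A)=G''(Xu,A)$. By Theorem~\ref{core} and \eqref{range}, both are equal to $\int_Ag(x,Xu)\dx=F(u,A)$.

\smallskip\noindent
\textbf{Step 3.} It remains to check the lower bound in $(I_3)$ and the uniqueness. For $\xi\in\Q^n$, let $u_\xi(x)=\xi\cdot x$. By Step 2 and \eqref{lower}, for every ball $B\Subset\Om$,
\[
\int_Bf(x,\C(x)\xi)\dx=F'(u_\xi,B)\geq d_1\int_B|\C(x)\xi|^p\dx .
\]
By Lebesgue's differentiation theorem, $f(x,\C(x)\xi)\geq d_1|\C(x)\xi|^p$ for a.e. $x$ and all $\xi\in\Q^n$, hence for all $\xi\in\R^n$ by continuity. Thus $f\in\mathcal I^\infty_p(a,d_1,d_2)$. In the same way, the equality above shows that the $\Gamma$-limits determine $f(x,\cdot)$ on $\im\C(x)$ for a.e. $x$. By \eqref{normal}, they determine it on $\R^m$.
\end{proof}

\begin{remark}
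Beyond \eqref{A}, the definitions of $\mS_1$ and $\mS_2$ were used only in Lemma~\ref{moving}(ii). Hence Theorem~\ref{main} holds for every sequence satisfying \eqref{A} and that semicontinuity property. By \cite[Example 3.9]{MPV}, the latter does not follow from \eqref{A} alone.
\end{remark}

\begin{remark}
Let $\Phi_h,\Phi\in L^p(\Om;\R^n)$ satisfy $\C^h\Phi_h\to\C\Phi$ in $L^p(\Om;\R^m)$. Repeating Step 2 with $X^hz_h+\C^h\Phi_h$ in place of $X^hz_h$ shows that, along the same subsequence and for every Lipschitz $A\in\mA$, the functionals $\int_Af_h(x,X^hu+\C^h\Phi_h)\dx$ $\Gamma(L^p)$-converge to $\int_Af(x,Xu+\C\Phi)\dx$. Here each functional is set equal to $\infty$ outside its Sobolev space. For quadratic forms, this perturbation property is proved separately in \cite[Theorem 6.15]{MPV}, as the main step towards the convergence of momenta.
\end{remark}

\end{document}
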